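\documentclass[aps,reprint,nofootinbib,showkeys]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XN}{\tilde{X}_N}

\begin{document}

\title{The Universality Class of a 1D Particle System Undergoing Merging Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$N$ point particles are placed on the line with exchangeable velocities and exchangeable gaps. They move freely and merge when they meet. The velocity of a merged particle is set by a collision rule that may be nonlinear, random or dependent on the whole collision history, and that need not conserve momentum. When momentum is conserved, the sizes of the final particles are known to be distributed as the cycle lengths of a uniform random permutation. Here the rules that share this law are determined. The results are the following: (1) Barring ties between final velocities, the law holds whenever the trajectory of each merged particle, extended back to time zero, lands in the interval initially spanned by its constituents. This includes every rule that returns a velocity between the incoming ones. (2) For independent initial data of full support, these conditions are also necessary. (3) For independent initial data, a Spitzer-type product formula and, under reflection symmetry, the arcsine law hold throughout the class. (4) If each collision results in annihilation with probability $\alpha$, the number of survivors is again universal, and its law is computed. The case $\alpha=1$ is the colliding bullets theorem of Broutin and Marckert. (5) When infinitely many bullets are fired with continuously distributed speeds, the speeds of the survivors form a Poisson process.
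\end{abstract}

\keywords{Ballistic aggregation, ballistic annihilation, universality, 1D system}

\maketitle

\section{Introduction}

In equilibrium, very different interactions often produce the same observable laws, and much is known about which details matter. Far from equilibrium, coincidences of this kind are usually found one model at a time. Free particles that react on contact are a natural place to look for a systematic answer. They serve as models of agglomeration~\cite{cpy}, single-lane traffic~\cite{traffic}, trains of droplets~\cite{droplets} and reaction kinetics~\cite{elskens}, with a different collision rule in each case.

Fraiman~\cite{fraiman} compared two rules for $N$ merging particles on the line. In one, momentum is conserved. In the other, the merged particle keeps the smaller velocity. He conjectured that the number of final particles has the same distribution-free law in both, and asked whether they belong to a wider universality class. The conjectured law follows from earlier work~\cite{shida,sibuya,mms}. With momentum conservation, the final particles are the faces of the convex minorant of a random walk, whose lengths are distributed as the cycles of a random permutation~\cite{andersen,spitzer,goldie}. Brunk~\cite{brunk} extended the underlying combinatorial lemma from the arithmetic mean to more general means.

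In all these results the velocity of a merged particle is determined by its constituents, whatever the order of their collisions, and the initial positions play no role. This property already fails if the merged particle takes the unweighted average of the two incoming velocities. In this paper it is shown that the property is not needed, and the universality class is characterized by a geometric condition. The class is large enough to contain annihilation in disguised form, so that the theorem of Broutin and Marckert~\cite{bm} on colliding bullets is also recovered and extended.

\section{The 1D particle system}

The particles start at $Y_1<\dots<Y_N$, with gaps $D_i=Y_{i+1}-Y_i$. Particle $i$ has a state $\xi_i=(V_i,\eta_i)$, where $V_i$ is its velocity and $\eta_i$ is a mark in an arbitrary measurable space. Initial and merged particles will both be called \emph{clusters}. The \emph{size} of a cluster is the number of initial particles in it.

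Clusters move at constant velocity. Those that reach the same point at the same time merge into one. A \emph{collision rule} is any measurable function that gives the state of the new cluster from the time of the collision and the incoming states, listed from left to right. A rule given for pairs is extended to multiple collisions by applying it from left to right.

The mark may store a mass, a charge or the full history of the cluster. Random rules are included by putting independent random numbers in the initial marks. The rule has no access to the absolute position or to clusters that do not take part in the collision.

After at most $N-1$ collisions the final configuration is reached. Let $\XN$ be the number of final clusters and $C_j$ the number of those of size $j$. The system follows the \emph{cycle law} if
\begin{equation}\label{cycle}
\PP(C_1=c_1,\dots,C_N=c_N)=\prod_{j=1}^N\frac{1}{j^{c_j}\,c_j!}
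\end{equation}
whenever $\sum_j jc_j=N$. This is the law of the cycle counts of a uniform permutation of $N$ elements. It implies $\langle C_j\rangle=1/j$ and
\begin{equation}\label{stirling}
\PP(\XN=k)=\frac{|c(N,k)|}{N!},\qquad \langle\XN\rangle=\sum_{j=1}^N\frac1j,
\end{equation}
where $c(N,k)$ is the Stirling number of the first kind.

The following conditions will be used.
\begin{itemize}
\item[(E)] The joint law of states and gaps is unchanged when the states are permuted, and when the gaps are permuted.
\item[(I)] The states are iid, the gaps are iid, and the two sequences are independent.
\item[(T)] Almost surely, no two final clusters have the same velocity.
\end{itemize}
Condition (I) is a special case of (E). Equally spaced positions, Poisson positions and sorted uniform positions all satisfy (E) when the states are iid and independent of them.

For a general rule, the final configuration depends on the positions.

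\begin{example}
In the midpoint rule, velocities $v$ and $w$ produce $(v+w)/2$, whatever the sizes. Let the initial velocities be $(16,8,0,7)$. With gaps $(1,2,1)$, particles 1 and 2 meet first. The first three particles end up with velocity $6$, and $\tilde X_4=2$. With gaps $(2,1,1)$, particles 2 and 3 meet first. The first three particles reach velocity $10$ and catch the fourth, so $\tilde X_4=1$.
\end{example}

The next section treats the merging model just described. The section after it adds annihilation. The proofs are collected in the appendices, after the conclusions.

\section*{Merging model}

This section presents: (A) the geometric condition and the resulting description of the final configuration, (B) the universal law, (C) the converse, and (D) the joint law of the final clusters.

\subsection{Anchored clusters and the final configuration}

\begin{definition}
Consider a cluster made of particles $i,\dots,j$ that moves along the line $x=y+ut$. The point $y$ is its origin. The cluster is anchored if
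\[
Y_i\le y\le Y_j .
\]
\end{definition}

With momentum conservation, the origin is the initial center of mass. With the minimum rule, it is the starting point of the constituent of smallest velocity.

\begin{definition}
A rule is intermediate if the outgoing velocity always lies between the smallest and the largest incoming velocities, endpoints included.
\end{definition}

An intermediate rule forms only anchored clusters. Indeed, single particles are anchored. At a collision at $(x,t)$, the origin $x-ut$ is a monotone function of $u$. The new origin therefore lies between the extreme incoming origins, and the claim follows by induction.

\begin{example}\label{exrules}
The following rules are intermediate: momentum conservation with arbitrary positive masses, the midpoint rule, averaging with random or history-dependent weights, and keeping the velocity of the heavier cluster or of a randomly chosen one.

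Anchoring is a weaker requirement. Let a cluster of size two take the average velocity. Let any larger cluster formed at $(x,t)$ take the velocity $(x-Y_i)/t$, where $i$ is its leftmost particle. The displacement $x-Y_i$ can be read from the history. Every cluster is anchored. Yet when the merged pair $\{1,2\}$ hits particle 3, the outgoing velocity exceeds both incoming ones.
\end{example}

\begin{definition}
A block $B$ is a set of consecutive initial particles, together with their states and the gaps between them. It collapses if it ends as a single cluster when evolved in isolation. In that case $u(B)$ denotes the velocity of this cluster.
\end{definition}

The geometric condition can now be stated.
\begin{itemize}
\item[(A)] Almost surely, every block forms only anchored clusters when evolved in isolation.
\end{itemize}

Its meaning is simple. A collapsing block with anchored clusters never leaves the interval that it initially spans, provided that this interval is carried along at velocity $u(B)$. Collapsing blocks placed in order of increasing velocity therefore never touch, however complicated their internal evolution may be.

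\begin{theorem}\label{thm1}
Divide the particles into blocks $B^1,\dots,B^k$, from left to right, each of which forms only anchored clusters in isolation. These blocks are the final clusters if and only if each of them collapses and
\begin{equation}\label{order}
u(B^1)\le u(B^2)\le\dots\le u(B^k).
\end{equation}
The ``only if'' part holds without the anchoring assumption.
\end{theorem}
The proof is given in Appendix A.

\subsection{Universal law of the final sizes}

By Theorem~\ref{thm1}, each initial configuration is obtained in exactly one way by choosing collapsing blocks and sorting them. This determines how many blocks collapse, even though it does not say which ones do. The main result follows.

\begin{theorem}\label{thm2}
Under (E), (A) and (T), the system follows the cycle law~\eqref{cycle}.

More precisely, fix $N$ labelled states and $N-1$ labelled gaps, and arrange the two lists in independent uniformly random orders. If (A) and (T) hold, then the partition $\Pi$ of the particle labels into final clusters satisfies
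\begin{equation}\label{setlaw}
\PP(\Pi=\{\Lambda_1,\dots,\Lambda_k\})=\frac{1}{N!}\prod_{r=1}^k(|\Lambda_r|-1)!\,.
\end{equation}
\end{theorem}
The proof is given in Appendix B. Counting objects through a unique sorted factorization is a classical idea in the combinatorics of words~\cite{schutz}. What is new is that such a factorization exists for these dynamics.

The two rules of~\cite{fraiman} are intermediate. Their final clusters do not depend on the positions, so the gaps may be taken equal, and the known results for them are recovered.

Condition (T) is mild. It follows from the condition below, which will also be used for annihilation.
\begin{itemize}
\item[(T$^*$)] Almost surely, if two disjoint sets of particles, consecutive or not, would each merge into one cluster in the absence of all other particles, then the two resulting velocities differ.
\end{itemize}

\begin{proposition}\label{prop1}
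Let the initial velocities be iid and independent of the positions and marks. Then (T$^*$) holds in each of the following cases.

(a) The velocity law has no atoms, and pairs merge with velocity $\varphi(v,w)$. The function $\varphi:\mathbb{R}^2\to\mathbb{R}$ may depend on the initial marks of the constituents. It is either strictly monotone in one argument, or always equal to one of its arguments.

(b) The velocity law has a density, and the rule is Galilean invariant: adding a constant to all initial velocities adds it to all later ones.
\end{proposition}
This is also proved in Appendix B. Case (b) covers the non-intermediate rule of Example~\ref{exrules}.

The exchangeability of the gaps cannot be dropped.

\begin{example}\label{exgaps}
Take the midpoint rule, $N=4$, iid velocities with a positive density, and fixed gaps $(1,L,1)$ with $L>1$.

Consider first a block $(V_1,V_2,V_3)$ with gaps $(a,b)$. The event $K$ that it collapses does not depend on the gaps, so $\PP(K)=1/3$ by Theorem~\ref{thm2}. Its final velocity $u_{a,b}$ depends on the gaps only if $V_1>V_2>V_3$. In that case put $\rho=(V_1-V_2)/(V_2-V_3)$. Then $u_{a,b}=(V_1+V_2+2V_3)/4$ if $\rho>a/b$, while it takes the larger value $(2V_1+V_2+V_3)/4$ if $\rho<a/b$. Hence $u_{1,L}\le u_{L,1}$, strictly when $1/L<\rho<L$. With $V$ an independent velocity, Theorem~\ref{thm1} gives
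\begin{align*}
\PP(C_3=1)&=\PP(K,\,u_{1,L}<V)+\PP(K,\,V<u_{L,1})\\
&=\tfrac13+\PP(K,\,u_{1,L}<V<u_{L,1})>\tfrac13 .
\end{align*}
The cycle law would give exactly $1/3$.
\end{example}

\subsection{The boundary of the universality class}

A cluster that is not anchored can be hit, before it is completed, by a neighbor that it would otherwise have left behind. This produces extra collisions. When the initial data have enough support, the effect is always visible in the final sizes.

\begin{theorem}\label{thm3}
Let the rule be arbitrary and assume (I). Suppose that the velocity law gives positive probability to every open interval, and that $\PP(D_1<\varepsilon)>0$ for every $\varepsilon>0$.

(a) The cycle law holds for every $N$ if and only if (A) and (T) hold for every $N$.

(b) Suppose that the velocities of collapsing blocks have no atoms and that (A) fails for some $N$. Let $n$ be the smallest size of a block that forms a non-anchored cluster with positive probability. Then the cycle law holds for $N\le n$, whereas for $N=n+1$ there is $\delta>0$ such that
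\begin{equation}\label{defect}
\PP(\XN=1)=\frac1N+\delta,\qquad \langle\XN\rangle=\sum_{j=1}^N\frac1j-\delta .
\end{equation}
\end{theorem}
The proof is given in Appendix C. For rules that use only the two velocities, three particles decide the matter.

\begin{corollary}
Take initial data as in Theorem~\ref{thm3}, with a velocity law that has no atoms. Let pairs merge with velocity $\varphi(v,w)$, where $\varphi$ is continuous and strictly monotone in one argument. The following are equivalent: (i) the cycle law holds for every $N$; (ii) $\langle\tilde X_3\rangle=11/6$; (iii) $w\le\varphi(v,w)\le v$ for all $v>w$.
\end{corollary}
Here (iii) implies (i) by Theorem~\ref{thm2} and Proposition~\ref{prop1}, and (i) implies (ii). If (iii) fails, it fails on an open set, so a merged pair is non-anchored with positive probability. The proof of Proposition~\ref{prop1} shows that there are no atoms, and eq.~\eqref{defect} with $n=2$ contradicts (ii).

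\subsection{Velocities and collision times}

The velocities and histories of the final clusters depend on the rule. Their dependence structure does not. Under (I), let $B_j$ denote a block of $j$ particles, and let $\langle\cdot\rangle_j$ be the expectation conditioned on its collapse.

\begin{theorem}\label{thm4}
Assume (I), and (A) and (T) for every $N$. Let $f$ be a measurable function of a collapsing block, with $|f|\le1$. Then, for $|z|<1$,
\begin{equation}\label{product}
\sum_{N\ge0}z^N\Big\langle\prod_{B\ \mathrm{final}}f(B)\Big\rangle
=\exp\Big(\sum_{j\ge1}\frac{z^j}{j}\langle f\rangle_j\Big).
\end{equation}
Equivalently, if $N$ is random and independent of the data, with $\PP(N=n)=(1-z)z^n$ and $0<z<1$, then the blocks that make up the final clusters form a Poisson process. Its intensity on blocks of size $j$ is $z^j/j$ times the law of $B_j$ conditioned on collapse.
\end{theorem}
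The proof is given in Appendix D. For momentum conservation this description is known~\cite{mms,ap}, and it underlies Spitzer's identity~\cite{spitzer}.

Two applications follow. First, let $t_N^\star$ be the time of the last collision, taken as $0$ if there is none. Let $p_j(t)$ be the probability that $B_j$ has collapsed by time $t$. Choosing $f$ as the indicator of collapse by time $t$ gives
\[
\sum_{N\ge0}z^N\,\PP(t^\star_N\le t)=\exp\Big(\sum_{j\ge1}p_j(t)z^j\Big).
\]

Second, suppose that the dynamics and the initial law are invariant under reflection of the line. A collapsing block then moves left with probability $1/2$. Let $K_N$ be the number of initial particles that end in left-moving clusters. Take $f(B)=s^{|B|}$ if $u(B)<0$ and $f(B)=1$ otherwise. The right side of eq.~\eqref{product} becomes $(1-sz)^{-1/2}(1-z)^{-1/2}$, so
\begin{equation}
\PP(K_N=k)=4^{-N}\binom{2k}{k}\binom{2N-2k}{N-k}.
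\end{equation}
This is Sparre Andersen's arcsine law~\cite{andersen}, now valid for dynamics with no underlying random walk.

\section*{Annihilating model}

Fix $\alpha\in[0,1]$. At each collision an independent coin is tossed. With probability $\alpha$ both clusters disappear. Otherwise they merge according to a given intermediate rule for pairs. Multiple collisions are again processed pair by pair from the left. Let $S_N$ be the number of clusters that survive.

Systems that mix annihilation and coalescence have been analyzed for three possible velocities, where other universal quantities appear~\cite{benitez,padro}. The following result concerns distinct velocities.

\begin{theorem}\label{thm5}
Assume (E), and (T$^*$) for the given merging rule. Then $\langle s^{S_N}\rangle$ is the coefficient of $z^N$ in
\begin{equation}\label{gf}
G(z,s)=\frac{1}{1-z}\left(\frac{1+\alpha z}{1-z}\right)^{\frac{s-1}{1+\alpha}} .
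\end{equation}
Equivalently, $S_0=0$, $S_1=1$, and for $N\ge2$ the probabilities $P_N(k)=\PP(S_N=k)$ satisfy
\begin{equation}\label{rec}
\begin{split}
P_N(k)={}&\frac1N P_{N-1}(k-1)\\
&+\frac{N-1}{N}\big[(1-\alpha)P_{N-1}(k)+\alpha P_{N-2}(k)\big].
\end{split}
\end{equation}
\end{theorem}
The proof is given in Appendix E. The idea is to keep each annihilated pair as a ``ghost'' that merges with whatever it meets without deflecting any real particle. This turns annihilation into an intermediate merging rule, to which Theorem~\ref{thm2} applies.

In particular,
\begin{equation}
\langle S_N\rangle=\sum_{j=1}^N\frac{1-(-\alpha)^j}{(1+\alpha)\,j}=\frac{\ln N}{1+\alpha}+O(1).
\end{equation}
For $0<\alpha<1$, the only singularity of $G(z,0)$ in the closed unit disk is $z=1$. The probability of total annihilation therefore decays with an exponent that depends on $\alpha$ alone:
\begin{equation}
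\PP(S_N=0)\sim\frac{[(1+\alpha)N]^{-1/(1+\alpha)}}{\Gamma\big(\alpha/(1+\alpha)\big)} .
\end{equation}

For $\alpha=0$, eq.~\eqref{rec} gives the Stirling law~\eqref{stirling}. For $\alpha=1$ the merging rule is never used. It may then be taken to be the minimum rule, for which (T$^*$) only asks that the initial velocities be distinct.

The case $\alpha=1$ is the problem of bullets that are fired in succession and annihilate on impact. A bullet fired at time $Y$ with speed $v>0$ passes the distance $t$ at time $Y+t/v$. Exchanging space and time makes it a particle that starts at $Y$ with velocity $1/v$~\cite{st}. Broutin and Marckert~\cite{bm} proved eq.~\eqref{rec} for bullets by an intricate deformation of the speeds. They also showed, by a separate recursion, that the number of odd cycles of a random permutation has the same law. The present proof explains the coincidence: the cycles correspond to actual groups of consecutive bullets, and a group leaves a survivor exactly when its size is odd.

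These groups also give information about the speeds, and this information passes to the infinite system.

\begin{theorem}\label{thm6}
Fire infinitely many bullets with iid positive speeds whose law has no atoms. Let the delays between shots be iid, positive and independent of the speeds. Then the speeds of the bullets that survive forever form a Poisson process. In particular, the number of survivors is either almost surely infinite or Poisson distributed, possibly with mean zero.
\end{theorem}
The proof, given in Appendix F, combines Theorem~\ref{thm4} with convergence results of Meisel~\cite{meisel}. For speed laws without atoms, the theorem sharpens his zero-one law for the event that infinitely many bullets survive.

\section{Conclusions}

A system of merging particles on the line has been studied for an arbitrary collision rule. In the absence of ties, the cycle law holds whenever every cluster is anchored (Theorem~\ref{thm2}). For independent initial data of full support, it holds only in that case (Theorem~\ref{thm3}). This identifies the universality class asked about in~\cite{fraiman}. Neither momentum conservation nor independence from the order of the collisions is needed. The same mechanism accounts for the colliding bullets theorem and gives a one-parameter family of universal laws between aggregation and annihilation (Theorem~\ref{thm5}).

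The universality has limits. For general rules the gaps cannot be arbitrary (Example~\ref{exgaps}). The left-to-right order of the sizes is not universal, even with momentum conservation~\cite{mms}. Theorem~\ref{thm6} does not say whether the Poisson intensity is nonzero, so it does not settle whether any bullet survives when the speeds are uniform.

Finally, the proofs use that each group of interacting particles ends with a single velocity, so that the groups can be sorted. In higher dimensions, or with a nonzero coefficient of restitution, no such ordering is available, and a different idea would be required.

\section*{Appendix A: Proof of Theorem 1}

The rule uses only the time and the incoming states. Hence a block evolves as it would in isolation until one of its particles meets a particle from outside. In particular, any cluster that appears in the system is formed in the same way by its constituents alone.

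If the blocks $B^r$ are the final clusters, they never meet each other, so each of them collapses. Their velocities satisfy eq.~\eqref{order}, since otherwise two neighbors would collide. This proves the ``only if'' part for every rule.

For the converse, let $B=\{i,\dots,j\}$ be a collapsing block that forms only anchored clusters. Evolve it in isolation and put $u=u(B)$. The position $\ell(t)$ of particle $i$ is continuous and piecewise linear. On each piece $\ell(t)=y+wt$, where $y$ is the origin of a cluster whose leftmost particle is $i$. Thus $y\ge Y_i$, and
\[
\frac{\ell(t)-Y_i}{t}=w+\frac{y-Y_i}{t}
\]
is nonincreasing on each piece. By continuity it is nonincreasing on $(0,\infty)$. Its limit is $u$, so $\ell(t)\ge Y_i+ut$ for all $t\ge0$. The mirror argument applies to particle $j$. At every time $t$, the whole block therefore lies in
\begin{equation}\label{strip}
[\,Y_i+ut,\;Y_j+ut\,].
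\end{equation}

Now suppose that $B^1,\dots,B^k$ collapse and satisfy eq.~\eqref{order}. Their intervals~\eqref{strip} are disjoint at time zero and remain so. If two blocks ever met, then up to the first such time every particle would follow its isolated trajectory. The meeting point would lie in two disjoint intervals, which is impossible. Each block thus evolves as in isolation and becomes one final cluster. $\square$

\section*{Appendix B: Proofs of Theorem 2 and Proposition 1}

\emph{Reduction to fixed data.} Under (E), applying independent uniform permutations to the states and to the gaps does not change their law. There are finitely many arrangements, so almost surely the properties in (A) and (T) hold for all of them. After conditioning on the unpermuted data, it is enough to prove eq.~\eqref{setlaw}. Its right side is the law of the partition of a uniform permutation into cycles, so it implies eq.~\eqref{cycle}.

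Call a \emph{word} an ordered list of $n\ge1$ distinct particle labels together with an ordered list of $n-1$ distinct gap labels. Every word is a block of some arrangement, so it forms only anchored clusters in isolation.

\emph{Absence of ties.} Two collapsing words with no common particle label and no common gap label have different velocities. To see this, regard each remaining particle as a collapsing word of length one. Sort all these words by nondecreasing velocity, and separate them by the unused gaps, of which there are exactly enough. By Theorem~\ref{thm1}, they are the final clusters of the resulting arrangement. By (T), their velocities differ.

\emph{Counting.} Let $\Lambda$ be a set of $n$ particle labels and $H$ a set of $n-1$ gap labels. There are $n!\,(n-1)!$ words on $(\Lambda,H)$. Let $W(\Lambda,H)$ be the number of those that collapse. It will be shown by induction on $n$ that
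\begin{equation}\label{count}
W(\Lambda,H)=\big((n-1)!\big)^2 .
\end{equation}
This is clear for $n=1$.

Let $\pi=\{\Lambda_1,\dots,\Lambda_k\}$ be a partition of $\Lambda$ with $k\ge2$, and put $n_r=|\Lambda_r|$. A word on $(\Lambda,H)$ whose isolated evolution ends in $\pi$ determines:
\begin{itemize}
\item[(i)] disjoint sets $H_r\subset H$ of internal gaps, with $|H_r|=n_r-1$;
\item[(ii)] the left-to-right order of the other $k-1$ gaps;
\item[(iii)] a collapsing word on each $(\Lambda_r,H_r)$.
\end{itemize}
Conversely, given (i)--(iii), the $k$ collapsing words have distinct velocities. By Theorem~\ref{thm1}, exactly one ordering of them has final partition $\pi$. The correspondence is therefore a bijection.

There are $(n-1)!/\prod_r(n_r-1)!$ choices for (i) and (ii) together. By induction, there are $\prod_r((n_r-1)!)^2$ choices for (iii). The number of words with final partition $\pi$ is thus
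\begin{equation}\label{countpi}
(n-1)!\prod_{r=1}^k(n_r-1)!\,.
\end{equation}

The product $\prod_r(n_r-1)!$ counts the permutations of $\Lambda$ with cycle partition $\pi$. Its sum over all $\pi$ with $k\ge2$ is $n!-(n-1)!$. The remaining words are the collapsing ones, so
\[
W(\Lambda,H)=n!\,(n-1)!-(n-1)!\,\big(n!-(n-1)!\big),
\]
which is eq.~\eqref{count}. Hence eq.~\eqref{countpi} also holds for $k=1$. Taking $n=N$ and dividing by $N!\,(N-1)!$ gives eq.~\eqref{setlaw}. $\square$

\emph{Proof of Proposition~\ref{prop1}.} Condition on the positions and marks. Disjoint sets of particles then evolve independently in isolation. It suffices to show that, for each set and each $a\in\mathbb{R}$, merging into one cluster of velocity $a$ has probability zero.

In case (a), the resulting velocity is the value of one of finitely many binary trees, with the initial velocities at the leaves and a function $\varphi$ at each node. Let $V$ and $V'$ be independent and without atoms. If $\varphi$ is strictly monotone in one argument, conditioning on the other gives $\PP(\varphi(V,V')=a)=0$. If $\varphi$ always equals one of its arguments, this probability is at most $\PP(V=a)+\PP(V'=a)=0$. By induction, the value of each tree has no atoms.

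In case (b), the set of velocity vectors that produce one cluster of velocity $a$ meets each line of direction $(1,\dots,1)$ at most once. It has Lebesgue measure zero by Fubini's theorem. $\square$

\section*{Appendix C: Proof of Theorem 3}

Assume (I), and let $p_j=\PP(B_j\text{ collapses})$. Let $n$ be the smallest $j$ such that $B_j$ forms a non-anchored cluster with positive probability. Let $m$ be the smallest $j$ such that $\PP(B_j\text{ collapses},\,u(B_j)=a)>0$ for some $a$. Either may be infinite, and $n\ge2$.

\emph{Step 1: a product formula.} For bounded measurable $f$, put $a_j(f)=\langle f(B_j)\mathbf{1}\{B_j\text{ collapses}\}\rangle$. Let $c=(c_j)$ satisfy $\sum_jjc_j=N$, with $c_j=0$ for $j\ge\min(m,n)$. Then
\begin{equation}\label{sym}
\Big\langle\mathbf{1}\{C=c\}\prod_{B\ \mathrm{final}}f(B)\Big\rangle=\prod_j\frac{a_j(f)^{c_j}}{c_j!}.
\end{equation}

To prove this, take $k=\sum_jc_j$ independent blocks, $c_j$ of them of size $j$. Almost surely they form only anchored clusters, and those that collapse have distinct velocities. The expectation of the product of their $f$ values, on the event that all collapse, is $\prod_ja_j(f)^{c_j}$. Split it according to the $k!$ possible orders of the velocities. By Theorem~\ref{thm1} and (I), each term equals the contribution to the left side of eq.~\eqref{sym} of the corresponding left-to-right sequence of sizes. Each sequence of sizes arises from $\prod_jc_j!$ orders, and eq.~\eqref{sym} follows.

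\emph{Step 2: the effect of an atom.} Suppose $m<n$, and take $N=2m$. Let $B,B'$ be the two halves of the system, and let $\theta>0$ be the probability that both collapse with the same velocity. By Theorem~\ref{thm1} and symmetry,
\begin{equation}\label{atom}
\begin{split}
\PP(C_m=2)&=\PP(B,B'\text{ collapse},\,u(B)\le u(B'))\\
&=(p_m^2+\theta)/2 .
\end{split}
\end{equation}
Moreover, (T) fails for this $N$. Steps 1 and 2 do not use the support assumptions.

\emph{Step 3: the effect of a non-anchored cluster.} Suppose $n<\infty$ and $n\le m$. Then $m\ge2$, so the initial velocity law has no atoms. It will be shown that, for $N=n+1$,
\begin{equation}\label{loss}
\PP(C_n=1)=p_n-\delta\quad\text{with }\delta>0 .
\end{equation}

Take a block $B_n$ spanning $[Y_1,Y_n]$, an independent particle of velocity $V$, and an independent gap $D$. Write $u=u(B_n)$. Let $E_-$ be the event that $B_n$ collapses and that the particle, started at $Y_1-D$, never meets it. Define $E_+$ in the same way with the particle started at $Y_n+D$. Then $\PP(C_n=1)=\PP(E_-)+\PP(E_+)$. Up to null sets,
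\begin{align*}
E_-&\subset\{B_n\text{ collapses},\ V<u\},\\
E_+&\subset\{B_n\text{ collapses},\ V>u\}.
\end{align*}
The probabilities of the events on the right add up to $p_n$. It remains to show that one inclusion loses positive probability.

By the minimality of $n$, clusters of size less than $n$ are almost surely anchored. So, with positive probability, $B_n$ collapses at some time $\tau$ into a cluster whose origin $y$ is outside $[Y_1,Y_n]$. Suppose that $y<Y_1$ has positive probability; the other case is its mirror image. Put $\varepsilon=Y_1-y$. Given such a block, the event
\[
D<\frac{\varepsilon}{2},\qquad u-\frac{\varepsilon}{2\tau}<V<u
\]
has positive probability by the support assumptions. On this event,
\[
Y_1-D+V\tau>Y_1-\varepsilon+u\tau=y+u\tau .
\]
Moving freely, the particle would be to the right of the whole block at time $\tau$. It therefore meets the block, although $V<u$. This proves eq.~\eqref{loss}.

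\emph{Part (a).} Sufficiency is Theorem~\ref{thm2}. Conversely, suppose that the cycle law holds for every $N$. Then $p_j=1/j$ for all $j$. If $m<n$, eq.~\eqref{atom} contradicts the value $1/(2m^2)$ required by eq.~\eqref{cycle}. If $n<\infty$ and $n\le m$, eq.~\eqref{loss} contradicts the value $1/n$. Hence $m=n=\infty$. Now $n=\infty$ gives (A). Since disjoint blocks are independent, $m=\infty$ gives (T).

\emph{Part (b).} Here $m=\infty$. For $N\le n$, eq.~\eqref{sym} with $f=1$ applies to every outcome except total collapse. If $p_j=1/j$ for $j<N$, these outcomes have the probabilities in eq.~\eqref{cycle}, and normalization forces $p_N=1/N$. By induction, the cycle law holds for $N\le n$.

For $N=n+1$, eq.~\eqref{sym} gives the probabilities in eq.~\eqref{cycle} for all outcomes except two: sizes $\{n,1\}$, and total collapse. By eq.~\eqref{loss}, the first has probability $1/n-\delta$. The second therefore has probability $1/N+\delta$, and eq.~\eqref{defect} follows. $\square$

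\section*{Appendix D: Proof of Theorem 4}

In the notation of Appendix C, (A) gives $n=\infty$. By Step 2, (T) then gives $m=\infty$. Hence eq.~\eqref{sym} holds for every $c$. Multiplying it by $z^N$ and summing over $c$ and $N$ yields $\exp(\sum_ja_j(f)z^j)$. By Theorem~\ref{thm2}, $p_j=1/j$, so $a_j(f)=\langle f\rangle_j/j$ and all sums converge absolutely. This is eq.~\eqref{product}.

After multiplication by $1-z$, the right side becomes $\exp(\sum_j z^j\langle f-1\rangle_j/j)$. This is the generating functional of the stated Poisson process. $\square$

\section*{Appendix E: Proof of Theorem 5}

Two devices known from diffusive systems are adapted here. One is the representation of annihilation with probability $1/(q-1)$ by charges modulo $q$, as for the domain walls of the Potts chain~\cite{dhp}. The other is to keep annihilated particles as ghosts, which is done in a different way in~\cite{sniady}.

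\emph{An auxiliary merging system.} Suppose first that $\alpha=1/(q-1)$ for an integer $q\ge2$. Give each particle an independent charge, uniform on the nonzero residues modulo $q$. All collisions are now mergers, and charges add modulo $q$. A cluster of charge zero is a \emph{ghost}, and any other cluster is \emph{real}. Pairs merge as follows.
\begin{itemize}
\item[(i)] If both clusters and their product are real, the given intermediate rule is used.
\item[(ii)] If exactly one cluster is a ghost, the product keeps the velocity and mark of the real one.
\item[(iii)] In the remaining cases the product is a ghost. It keeps the velocity and mark of the left cluster.
\end{itemize}

By (ii), ghosts have no effect on real clusters. The real clusters perform the annihilating model, as the following argument shows. Fix the initial states and gaps. List the collisions between two real clusters chronologically, with simultaneous ones taken from left to right. The outcomes of the earlier collisions determine which pair collides next.

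Two independent uniform nonzero residues add up to zero with probability $1/(q-1)=\alpha$. Given that their sum is nonzero, it is uniform on the nonzero residues, since each has $q-2$ representations. By induction, given the outcomes so far, the charges of the real clusters are independent and uniform on the nonzero residues. The next collision is thus an annihilation with probability $\alpha$. Hence $S_N$ has the law of the number of real final clusters.

\emph{Application of Theorem~\ref{thm2}.} With the charge included in the state, the auxiliary system satisfies (E). Its rule is intermediate, so it satisfies (A). Each of its clusters, real or ghost, has the velocity that some subset of its constituents would reach by merging alone under the given rule. So (T$^*$) implies (T).

Attach the charges to the particle labels and permute the data as in Appendix B. Eq.~\eqref{setlaw} holds for every value of the charges, so the final partition is independent of them. Given the partition, the final clusters are therefore real independently of each other. One of size $j$ is real with the probability $r_j$ that $j$ independent charges have a nonzero sum. Since $r_1=1$ and $r_{j+1}=1-\alpha r_j$,
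\[
r_j=\sum_{i=0}^{j-1}(-\alpha)^i=\frac{1-(-\alpha)^j}{1+\alpha}.
\]
Writing $[z^N]$ for the coefficient of $z^N$, eq.~\eqref{cycle} gives
\begin{equation}\label{coef}
\langle s^{S_N}\rangle=[z^N]\exp\Big(\sum_{j\ge1}\big(1+(s-1)r_j\big)\frac{z^j}{j}\Big).
\end{equation}

\emph{General $\alpha$.} For fixed initial data, the evolution is determined by at most $N-1$ coin tosses. The left side of eq.~\eqref{coef} is thus a finite sum of terms $\alpha^a(1-\alpha)^b$, with coefficients that do not depend on $\alpha$. The right side is also a polynomial in $\alpha$, because each $r_j$ is. The two agree at the infinitely many points $1/(q-1)$, so they agree on $[0,1]$.

Finally,
\[
\sum_{j\ge1}r_j\frac{z^j}{j}=\frac{1}{1+\alpha}\ln\frac{1+\alpha z}{1-z},
\]
which turns eq.~\eqref{coef} into eq.~\eqref{gf}. Differentiation gives
\[
(1-z)(1+\alpha z)\,\partial_zG=(s+\alpha z)\,G .
\]
Comparing the coefficients of $z^{N-1}s^k$ gives eq.~\eqref{rec}. $\square$

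\section*{Appendix F: Proof of Theorem 6}

Let $v_c\in[0,\infty]$ be the infimum of the speeds with which the first bullet has a positive probability of surviving forever. A surviving bullet also survives when all earlier bullets are removed, and the speed law has no atoms. So, almost surely, every survivor is faster than $v_c$. If $v_c=\infty$ there is nothing more to prove.

Call a bullet a \emph{potential survivor} if it survives when no later bullet is fired. Meisel~\cite{meisel} proved that, under the present assumptions, the following hold almost surely.
\begin{itemize}
\item[(M1)] For each $v>v_c$, only finitely many potential survivors are faster than $v$.
\item[(M2)] For each bullet, the indicator that it survives when only the first $N$ bullets are fired converges, as $N\to\infty$, to the indicator that it survives in the infinite system.
\end{itemize}

Fix $v>v_c$. For $N\le\infty$, let $\Sigma_N$ be the set of speeds above $v$ of the survivors when $N$ bullets are fired. A survivor separates the earlier bullets from the later ones, so it is a potential survivor. By (M1) and (M2), almost surely $\Sigma_\infty$ is finite and $\Sigma_N=\Sigma_\infty$ for all large $N$.

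Exchange space and time, and use the auxiliary system of Appendix E with $q=2$. It satisfies (I), (A) and (T) for every $N$. The survivors correspond to its final clusters of odd size, and a cluster of velocity $u$ represents a bullet of speed $1/u$. Let $N(z)$ be an independent geometric variable as in Theorem~\ref{thm4}. That theorem shows that $\Sigma_{N(z)}$ is a Poisson process on $(v,\infty)$ with intensity
\[
\nu_z(\cdot)=\sum_{j\ \mathrm{odd}}\frac{z^j}{j}\,
\PP\big(1/u(B_j)\in\cdot\mid B_j\text{ collapses}\big).
\]

As $z\uparrow1$, $\PP(\Sigma_{N(z)}=\Sigma_\infty)\to1$ and $\nu_z$ increases to $\nu_1$. For every measurable $g$ with values in $[0,1]$, monotone convergence gives
\[
\Big\langle\prod_{x\in\Sigma_\infty}g(x)\Big\rangle=\exp\Big(-\int_{(v,\infty)}(1-g)\,d\nu_1\Big).
\]
Taking $g=1/2$ shows that $\nu_1(v,\infty)<\infty$, because $\Sigma_\infty$ is finite. Hence $\Sigma_\infty$ is a Poisson process. Since $v>v_c$ was arbitrary, the speeds of all survivors form a Poisson process on $(v_c,\infty)$ with intensity $\nu_1$. $\square$

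\end{document}
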